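\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\wt}{\widetilde}
\newcommand{\C}{{\mathbb C}}
\newcommand{\mb}{\mathbf}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\IC}{{\mathbf{IC}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[Reducibility of characteristic varieties]{Reducibility of
characteristic varieties without a conical hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braden proved that monodromy in a Morse local system of a conical perverse
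sheaf can force another component into the characteristic variety. We
extend his theorem to arbitrary stratifications and bound the multiplicity
of the new component. Along any divisor in the conormal variety, the
monodromies, corrected by a sign, satisfy a determinant identity and a rank
inequality, and both are optimal. For intersection cohomology sheaves the
sign is the parity of an integer which gives a further bound. We prove a
converse when the conormal variety is smooth in codimension two.
\end{abstract}
\maketitle

Let $\mb P$ be a perverse sheaf on a stratified smooth complex variety $V$.
Its characteristic cycle $CC(\mb P)$ assigns to the conormal variety
$\Lambda_S$ of each stratum $S$ a multiplicity $m_S$, the rank of the Morse
local system $\cM_S(\mb P)$. Even for an intersection cohomology sheaf
$\IC(X)$ it is hard to tell from the geometry which $m_S$ are nonzero.

In \cite[Theorem 2]{Br}, Braden gave the following criterion, and used it to
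account for the reducible characteristic varieties of \cite{KSa} and
\cite{BF}. Let $V$ be a vector space with a conical stratification, and let
$S$ be a stratum of dimension $d$ such that $\Lambda_S$ meets
$\Lambda_0=T^*_0V$ in codimension one. If the monodromy of $\cM_S(\mb P)$
along the loop $(e^{i\theta}x,\xi)$ differs from $(-1)^{d-1}$, then
$m_0\neq0$. He points out three limitations: the singularity must be
conical, the multiplicity is not computed, and no component is ever shown to
be absent.

The criterion is false if the conical hypothesis is simply dropped
(Section~\ref{examples}). Our main result, Theorem~\ref{main}, is its
correct form for every stratification and every divisor in the conormal
variety, however many components pass through it and however singular they
are. It includes a lower bound for the multiplicities, and
Proposition~\ref{sharp} shows that it is optimal. For $\IC(X)$,
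Theorem~\ref{hodge} adds a bound which applies even when the monodromy gives
no information. This covers many odd-dimensional cones, as well as the $G_2$
Schubert singularity $xy=z^3$ discussed in \cite{Br}. Finally,
Theorem~\ref{converse} shows that the monodromy condition is necessary and
sufficient for irreducibility when the conormal variety is smooth in
codimension two. Some hypothesis in codimension two is needed for this, and
we do not obtain a necessary and sufficient condition for every $X$.

Several of the ideas come from earlier work. Gelfand, MacPherson and Vilonen
\cite{GMV} describe microlocal perverse sheaves in codimension one by
families of test functions, twisted by a Maslov local system.
Section~\ref{family} draws numerical consequences from that picture. The
determinant argument is of the kind used for product formulas \cite{Be}, and
a rank one analogue for braid closures is \cite[Theorem 1.10]{Co}. The
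reduction to a perverse sheaf on a line is Braden's. Square roots of volume
forms on conormal varieties come from the theory of principal symbols, which
is applied in \cite{SKKO} to simple holonomic systems with two components in
good position; they also underlie admissibility in \cite{Vo}. Our converse
rests on the extension theorem of Kashiwara and Vilonen \cite{KV}, and is
analogous to a quantization theorem of Leung and Yu \cite{LY} for nilpotent
orbits.

Throughout, $V$ has dimension $n$ and carries an algebraic Whitney
stratification with connected strata, for which $\mb P$ is constructible. We
write $\pi\colon T^*V\to V$ for the projection,
$\Lambda_S=\overline{T^*_SV}$, and $\Lambda=\bigcup_S\Lambda_S$. The local
system $\cM_S(\mb P)$ is defined at those points of $\Lambda_S$ where
$\Lambda$ is smooth. The vanishing cycle functor $\phi$ is normalized to
preserve perversity. The field of coefficients is arbitrary in
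Sections~\ref{family} and~\ref{mresult}, and is $\C$ afterwards.

\section{Vanishing cycles in a family}\label{family}

Call $x$ a \emph{critical point} of a function $f$ if $df_x\in\Lambda$. Call
it \emph{Morse} if $\Lambda$ is smooth at $df_x$ and transverse there to the
graph of $df$.

Let $f_s$ be a holomorphic family of functions near a point $0\in V$, with
$s$ in a small disc and $f_0(0)=0$. Assume that $0$ is an isolated critical
point of $f_0$, and that the critical points of $f_s$ are Morse for $s\ne0$.
The pairs $(x,s)$ with $x$ critical for $f_s$ form a germ of a curve.
Parametrize its branches injectively by $t\mapsto(x_i(t),t^{b_i})$, and let
$v_i(t)$ be the corresponding critical values. The vanishing cycles of
$\mb P$ at $x_i(t)$ form a local system $\Phi_i$ on the punctured $t$-disc.
Let $r_i$ be its rank and $T_i$ its monodromy.

\begin{thm}\label{fam}
{\rm(a)} We have $\prod_i\det\bigl((-1)^{b_i-1}T_i\bigr)=1$.

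{\rm(b)} Suppose that $b_1=1$, and that for each $i\neq1$ the function
$v_i(t)-v_1(t^{b_i})$ vanishes to a finite order $I_i$. Then
\[\rank(T_1-1)\le\sum_{i\ne1}(I_i-b_i)\,r_i.\]
\end{thm}

\begin{proof}
Choose a closed Milnor ball $\mathbb B$ for $f_0$. Next choose a small open
square $\Delta'\subset\C$ centred at $0$, with horizontal and vertical
sides, and then a much smaller disc $\Delta$. For $s\in\Delta$, the
restriction of $f_s$ to each $S\cap\partial\mathbb B$ is then a submersion
over $\Delta'$, and the critical values of $f_s$ on $\mathbb B$ lie in
$\frac12\Delta'$. Pull $\mb P[1]$ back to $\mathbb B\times\Delta$, and let
$\mb Q$ be its direct image under $(x,s)\mapsto(s,f_s(x))$, restricted to
$\Delta\times\Delta'$. We use coordinates $(s,v)$ on this product.

By the standard estimates \cite[5.4.4, 5.4.14]{KS}, the boundary sphere
contributes no nonzero covectors to the microsupport of $\mb Q$. The nonzero
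covectors in it are multiples of $dv-(\partial f_s/\partial s)(x)\,ds$ at
the points $(s,f_s(x))$, with $x$ critical for $f_s$. These make up the
conormal variety of the curve $C$ traced by the points $(t^{b_i},v_i(t))$.
Thus $\mb Q$ is complex constructible \cite[8.5.5]{KS}, and $ds$ never lies
in its microsupport.

Put $\mb Q_s=\mb Q|_{\{s\}\times\Delta'}[-1]$. For $s\ne0$, proper base
change identifies the vanishing cycles of $\mb Q_s$ at $v$ with the sum of
the stalks $(\Phi_i)_t$ for which $(t^{b_i},v_i(t))=(s,v)$. They lie in
degree $0$, so ${}^pH^j(\mb Q)$ is constant for $j\neq0$. We replace $\mb Q$
by ${}^pH^0(\mb Q)$, which has the same vanishing cycles.

(a) For real $c$, put
$H_s(c)=H^*(\Delta',\Delta'\cap\{\operatorname{Re}v>c\};\mb Q_s)$. Fix $c$
so that the line $\operatorname{Re}v=c$ crosses $\Delta'$ to the right of
$\frac12\Delta'$. The spaces $\Theta_s=H_s(c)$ form a local system on all of
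$\Delta$, because $ds$ is noncharacteristic and $\mb Q$ is locally constant
near $\Delta\times\partial\Delta'$.

For $s\neq0$ let $\Psi_s$ be the sum of all the vanishing cycle spaces of
$\mb Q_s$. Cut $\Delta'$ by vertical lines at $c_0<\dots<c_l=c$ which miss
the critical values and enclose them all, so that distinct critical values
in any one strip have distinct imaginary parts. Then $H_s(c_0)=0$.
Horizontal cuts and excision identify the cohomology of the pair
$(\{\operatorname{Re}v>c_{j-1}\},\{\operatorname{Re}v>c_j\})$ with the sum
of the vanishing cycle spaces in the $j$th strip. So the $H_s(c_j)$ filter
$\Theta_s$ with associated graded space $\Psi_s$, and we obtain an
isomorphism
\[\det\Theta_s\cong\det\Psi_s.\]
An extra vertical cut refines the filtration by a partial sum of one of
these direct sums, and does not change the isomorphism. Hence the
isomorphism is independent of the cuts. The same cuts serve for all nearby
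$s$, so it is an isomorphism of local systems, and $\det\Psi$ has trivial
monodromy.

Now $\Psi$ is the sum of the direct images of the $\Phi_i$ under
$t\mapsto t^{b_i}$. The monodromy of the $i$th summand has determinant
$(-1)^{(b_i-1)r_i}\det T_i$, which proves (a).

(b) Subtracting $v_1(s)$ from $f_s$, we may assume that $v_1=0$. Then
$\mb Q'=\phi_v\mb Q$ is a perverse sheaf on $\Delta$, given by the local
system $\Phi_1$ on a punctured neighbourhood of $0$. The operator $T_1-1$
factors through the vanishing cycle space of $\mb Q'$ at $0$, whose
dimension is $\chi(\mb Q'_0)+r_1$.

Let $r$ be the generic rank of $\mb Q$. At a point $z\neq0$, the Euler
characteristic of the stalk of $\mb Q$ is $r-\sum r_i$, summed over the
pairs $(i,t)$ which map to $z$. The Euler characteristics of $\mb Q$ on the
Milnor fibres of $s$ and of $v$ at the origin are therefore
\[r-\sum_ib_ir_i\qquad\text{and}\qquad r-\sum_{i\neq1}I_ir_i.\]
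The first is also that of the stalk at the origin, since $ds$ is
noncharacteristic. So $\chi(\mb Q'_0)$ is the first minus the second, and
$\chi(\mb Q'_0)+r_1=\sum_{i\ne1}(I_i-b_i)r_i$.
\end{proof}

\section{The main result}\label{mresult}

By a \emph{divisor} we mean an irreducible closed subvariety
$E\subset\Lambda$ of dimension $n-1$. Let $p$ be a general point of $E$. The
irreducible components of the analytic germ $(\Lambda,p)$ will be called the
\emph{branches along $E$}. They contain the germ of $E$, and away from $E$
they are smooth and disjoint. The normalization $\wt B$ of a branch $B$ is
smooth, and the preimage of $E$ in it is a smooth hypersurface $\wt E$
mapping isomorphically to $(E,p)$. We write $\ord_B$ for the order of
vanishing along $\wt E$, and $\gamma_B$ for a small positive loop around it.

If $B\subset\Lambda_S$, put $m_B=m_S$. If $B'$ is another branch, the
\emph{order of contact} $e(B,B')$ is the least value of $\ord_{B'}$ on the
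ideal of $B$. We define $e(\Lambda_S,B')$ in the same way when
$B'\not\subset\Lambda_S$.

Write $K$ for canonical bundles. On $T^*_SV$ there is a natural isomorphism
\begin{equation}\label{square}
\pi^*K_S^{\otimes2}\cong K_{T^*_SV}\otimes\pi^*K_V,\qquad
(dz')^{2}\mapsto(dz'\wedge d\zeta'')\otimes dz.
\end{equation}
Here $z=(z',z'')$ are coordinates adapted to $S=\{z''=0\}$, the dual
coordinates are $(\zeta',\zeta'')$, and $dz'$, $d\zeta''$, $dz$ denote
products of all the corresponding differentials. So the square of a nonzero
rational top form $\omega$ on $S$ is a rational top form $\omega^2$ on
$\Lambda_S$ with values in $\pi^*K_V$, and $\ord_B(\omega^2)$ is defined.
Its parity does not depend on $\omega$.

For a variety $X$, let $K'_X$ be the direct image of the canonical sheaf of
a resolution. It is coherent and independent of the resolution.

\begin{defn}
Let $B\subset\Lambda_S$ be a branch along $E$. Its \emph{index} $\kappa_B$
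is the minimum of $\ord_B(\omega^2)$ over the sections $\omega$ of
$K'_{\overline S}$ near $\pi(p)$. Its \emph{corrected monodromy} $\mu_B$ is
$(-1)^{\kappa_B}$ times the monodromy of $\cM_S(\mb P)$ along $\gamma_B$.
\end{defn}

Up to renumbering the branches and conjugating the $\mu_B$, none of these
data depend on the general point $p$. Only the parity of $\kappa_B$ matters
until Section~\ref{ic}, and any rational form computes it.

\begin{thm}\label{main}
Let $E\subset\Lambda$ be any divisor, and let $B$, $B'$ run over the
branches along $E$.

{\rm(a)} We have $\prod_B\det\mu_B=1$.

{\rm(b)} If the branch $B$ is smooth, then
\[\rank(\mu_B-1)\le\sum_{B'\ne B}e(B,B')\,m_{B'}.\]
\end{thm}

In particular, the characteristic variety of $\mb P$ has a component through
$E$ other than $\Lambda_S$ whenever $\prod_{B\subset\Lambda_S}\det\mu_B\ne1$.
If $\Lambda_S$ is smooth at $p$, it is enough that $\mu_B\neq1$ for its one
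branch.

To compare this with Braden's theorem, let $V$ be a vector space and
$X=\overline S\neq\{0\}$ a cone of dimension $d$. Let
$X^\vee=\Lambda_S\cap T^*_0V\subset V^*$ be the dual cone, and $c$ its
codimension. By biduality, $\Lambda_S$ is also the conormal variety of
$X^\vee$. Over a small Zariski open set $U\subset X^\vee$ it is therefore a
trivial vector bundle $U\times\C^c$. Let $t_1,\dots,t_c$ be fibre
coordinates, let $\beta$ be a nowhere vanishing top form on $U$, and
trivialize $K_V$ by a constant form.

\begin{lemma}\label{weight}
If $\omega$ is homogeneous of weight $k$, then
$\omega^2=\varphi\,dt_1\wedge\dots\wedge dt_c\wedge\beta$, where the
rational function $\varphi$ is homogeneous of degree $2k-d-c$ in $t$.
\end{lemma}

\begin{proof}
The form $\omega^2$ has weight $2k-n$ under
$(x,\xi)\mapsto(\lambda x,\lambda^{-1}\xi)$, and weight $n-d$ under
$(x,\xi)\mapsto(x,\lambda\xi)$. So it has weight $2k-d$ when $x$ alone is
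scaled.
\end{proof}

\begin{cor}\label{conical}
Suppose that the stratification is conical and that $\Lambda_S$ meets
$\Lambda_0$ in codimension one. If $T$ is the monodromy of $\cM_S(\mb P)$
along $(e^{i\theta}x,\xi)$, then
$m_0\ge\rank\bigl(T-(-1)^{d-1}\bigr)$.
\end{cor}

\begin{proof}
Here $c=1$. Take $E=\{0\}\times X^\vee$. Distinct strata have distinct dual
cones, so only $\Lambda_S$ and $\Lambda_0$ contain $E$. Both are smooth at
$p$, and their order of contact is $1$. By Lemma~\ref{weight} the index of
$\Lambda_S$ has the parity of $d-1$. Apply Theorem~\ref{main}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose coordinates $x$ near $\pi(p)$, with dual coordinates $\zeta$. For a
quadratic polynomial $q(x)$, put
\[\rho(x,\zeta)=\zeta-dq(x),\qquad F_y(x)=q(x)+y\cdot x.\]
The critical points of $F_y$ correspond to the points of
$\Lambda\cap\rho^{-1}(y)$. The symplectic group is transitive on
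$\mathbb P^{2n-1}$, so a general Lagrangian subspace of $\C^{2n}$ meets a
given $n$-dimensional cone only at $0$. For general $q$, then, $\ker d\rho$
meets the tangent cone of $\Lambda$ at $p$ only at $0$. It follows that,
near $p$, the map $\rho$ is finite on $\Lambda$, embeds $E$, and is an
isomorphism on each smooth branch.

Keeping $q$ fixed, move $p$ to a nearby general point of $E$. Each map
$\rho\colon\wt B\to\C^n$ then has the form $(y',t)\mapsto(y',t^{b_B})$ in
suitable coordinates, with $\wt E=\{t=0\}$. Having fixed a rational top form
$\omega$ on each stratum, we may also assume that $\omega^2$ has no zeros or
poles on $\wt B\setminus\wt E$. Recentre so that $\pi(p)=0$ and $q(0)=0$.

Choose a line $y(s)=\rho(p)+s\ell$ transverse to $\rho(E)$, and put
$f_s=F_{y(s)}$. This family satisfies the assumptions of
Section~\ref{family}. Its critical curve has one branch for each $B$, namely
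the preimage of the line in $\wt B$. This is a smooth curve transverse to
$\wt E$, on which $s=t^{b_B}$ for a suitable parameter $t$. A circle in $t$
is the loop $\gamma_B$.

We claim that
\begin{equation}\label{sign}
T_B=(-1)^{b_B-1}\mu_B.
\end{equation}
Let $B\subset\Lambda_S$. By stratified Morse theory \cite{GM}, $\Phi_B$ is
the tensor product of $\cM_S(\mb P)$ with the rank one local system of
vanishing cycles of $f_s|_S$. The Hessian determinant $H$ of $f_s|_S$ at the
critical point takes values in $K_S^{\otimes2}$. The monodromy of the rank
one system is $(-1)^w$, where $w$ is the winding number of $H/\omega^2$.

At a point of $T^*_SV$, the differential $d\rho$ is the projection onto the
cotangent fibre along the graph of $dF_y$. In adapted coordinates its
restriction to $T^*_SV$ is block triangular, with diagonal blocks minus the
Hessian of $F_y|_S$ and the identity. So \eqref{square} takes $H$ to
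$\pm\rho^*(dy)\otimes dx$. This form vanishes to order $b_B-1$ along
$\wt E$. Hence $w=b_B-1-\ord_B(\omega^2)$, which proves \eqref{sign}. Part
(a) now follows from Theorem~\ref{fam}(a).

For (b), consider the critical value function
$h(x,\zeta)=F_{\rho(x,\zeta)}(x)$, and write $y=\rho(x,\zeta)$. Since
$\zeta\cdot dx$ vanishes on $\Lambda$, we have $dh=x\cdot dy$ there. On the
smooth branch $B$ we have $b_B=1$ and $h=h_B(y)$ for a holomorphic function
$h_B$. The ideal of $B$ is thus generated by the functions
$g_j=x_j-\partial h_B/\partial y_j$.

On another branch $\wt B'$, the function $u=h-h_B(y)$ vanishes along
$\wt E$ and satisfies $du=\sum g_j\,dy_j$. It is not identically zero,
because $B'\ne B$. As $p$ is general, $u$ is a unit times $t^I$ for some
$I$, and $I$ is the order $I_{B'}$ of Theorem~\ref{fam}(b). The derivatives
of $u$ with respect to $y'$ have order at least $I$, while its derivative
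with respect to $t^{b_{B'}}$ has order $I-b_{B'}$. These derivatives
generate the same ideal as the $g_j$. Therefore $e(B,B')=I_{B'}-b_{B'}$, and
(b) follows from Theorem~\ref{fam}(b) and \eqref{sign}.
\end{proof}

\section{Sharpness}

The next result shows that Theorem~\ref{main}(a) is the only relation among
the $\mu_B$ which holds for all stratifications. In particular, a single
singular branch can carry any corrected monodromy of determinant one, so
smoothness cannot be dropped from part (b). The bound in (b) is also exact
for every monodromy and every order of contact.

\begin{prop}\label{sharp}
Each of the following occurs for some perverse sheaf on $\C^2$ and some
divisor $E$, with multiplicity zero on all the other branches along $E$.

{\rm(a)} Branches $B_1,\dots,B_l$ with $\mu_{B_i}=A_i$, for any invertible
matrices $A_i$ such that $\prod\det A_i=1$.

{\rm(b)} Smooth branches $B_1,B_2$ with $\mu_{B_1}=A$, $e(B_1,B_2)=e$ and
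$m_{B_2}=m$, for any invertible matrix $A$ and any $e\ge1$, $m\geq0$ such
that $\rank(A-1)\le em$.
\end{prop}

\begin{proof}
Let $a\in\{1,2\}$, and let $N>a$ be prime to $a$. Let $\C^*$ act on $\C^2$
by $(\lambda^as,\lambda^Nv)$, and take distinct orbit closures
$C_i=\{(t^a,c_it^N)\}$ with $c_i\neq0$. An equivariant sheaf on $\{s\neq0\}$
is the same as a sheaf on the line $s=1$ equivariant under the $a$th roots
of unity.

We specify such a sheaf $\mathcal F$ by its stalk $L$ at $(1,0)$, the action
$\sigma$ of a generating root of unity on $L$, the monodromies $g_i$ around
the points $c_i$, and subspaces $L_i\subset\ker(g_i-1)$ which are the stalks
at these points. The loop at infinity in the quotient orbifold acts by
$h=g_1\cdots g_l\sigma$. If $h^N=1$, then $\mathcal F$ extends as a local
system across $\{s=0,\ v\neq0\}$. Extend it by zero at the origin, and put
$\mb P=\mathcal F[2]$.

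The Morse group along $C_i$ is $L/L_i$. The Morse group at the origin, for
the covector $ds$, is up to a shift the cohomology of $\mathcal F$ on the
line $s=1$. It vanishes provided that
\begin{equation}\label{iso}
L\longrightarrow\bigoplus_i\bigoplus_{j=0}^{a-1}L/\sigma^jL_i
\quad\text{is bijective}.
\end{equation}
In that case all Morse groups lie in degree zero, and $\mb P$ is perverse
\cite[10.3.12]{KS}.

Let $E\subset T_0^*\C^2$ be the line spanned by $dv$, and $B_i$ the branch
conormal to $C_i$. Taking $\omega=ds$ shows that
$\kappa_{B_i}\equiv a-1\pmod2$. The monodromy along $\gamma_{B_i}$ is
obtained by following the point $(t^a,c_it^N+\epsilon)$, which the action
carries to $(1,c_i+\epsilon t^{-N})$. Thus
\[\mu_{B_i}=(-1)^{a-1}g_i^{-N}\quad\text{on }L/L_i.\]

(a) Let $A_i$ act on $W_i$, put $W=\bigoplus W_i$ and $r=\dim W$, and take
$a=2$, $N=2r+1$. Choose $\tau_i$ with $\tau_i^{-N}=A_i$, in such a way that
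$\tau=\bigoplus\tau_i$ is not scalar if $r>1$. Since $(\det\tau)^N=1$, there
are $2r$ distinct $N$th roots of unity with product $\det\tau$. A nonscalar
invertible matrix is a product of two matrices with prescribed eigenvalues,
subject only to the condition on determinants \cite{So}. So $\tau=U_1U_2$,
where these $2r$ roots are the eigenvalues of $U_1$ and $U_2$. (For $r=1$
this is obvious.)

Let $L=W\oplus W$, and write $x_i$ for the $W_i$-component of $x\in W$. Put
$L_i=\{(x,y)\mid x_i=0\}$ and
\[\sigma(x,y)=(y,x),\qquad
g_i(x,y)=\bigl(x-x_i-\tau_ix_i,\ y+(U_1+U_2)x_i\bigr).\]
Then $h(x,y)=(-\tau y,\ x+(U_1+U_2)y)$ has characteristic polynomial
$\det(\lambda-U_1)\det(\lambda-U_2)$, so $h^N=1$. Condition \eqref{iso}
holds, and $\mu_{B_i}=-(-\tau_i)^{-N}=A_i$.

(b) Take $a=1$, $l=2$ and $N=e+1$, so that $e(B_1,B_2)=e$. Let $A$ have size
$r$. It has at most $em$ Jordan blocks other than the block $(1)$. We can
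therefore choose $\tau$ with $\tau^{-N}=A$ so that each eigenvalue of $\tau$
occurs in at most $m$ of the corresponding blocks.

For an $N$th root of unity $\eta$, let $w_\eta=\dim\ker(\tau-\eta)$. Then
$\sum w_\eta=r-\rank(A-1)$, so there are integers
$n_\eta\in[w_\eta,w_\eta+m]$ with sum $r+m$. We now use the interlacing
theorem of \cite{dS} and \cite{Th}: a matrix of size $r$ is the upper left
block of a conjugate of a given matrix of size $r+m$ if and only if, for
every eigenvalue and every $j\ge1$, their numbers of Jordan blocks of size
at least $j$ differ by at most $m$. It gives a diagonalizable $h$ on
$L=\C^r\oplus\C^m$, with eigenvalues $\eta$ of multiplicity $n_\eta$, whose
upper left block is $\tau$.

Put $L_1=0\oplus\C^m$ and $L_2=\C^r\oplus0$. Let $g_1$ be the identity on
$L_1$ and agree with $h$ on $L_2$, and let $g_2=g_1^{-1}h$. Then $h^N=1$,
condition \eqref{iso} holds, and $\mu_{B_1}=\tau^{-N}=A$.
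\end{proof}

\section{Intersection cohomology sheaves}\label{ic}

Let $X=\overline S$, write $\Lambda_X=\Lambda_S$, and take $\mb P=\IC(X)$.
Then $\mu_B=(-1)^{\kappa_B}$ on the branches of $\Lambda_X$, and
Theorem~\ref{main} sees only the parity of the indices. We now use their
actual values.

For a divisor $E\subset\Lambda_X$, let $R$ be the local ring of $\Lambda_X$
at the generic point of $E$, and $\wt R$ its normalization. Put
\[\delta=\length_R(\wt R/R),\qquad
\kappa(E)=2\delta+\sum_{B\subset\Lambda_X}\kappa_B.\]

\begin{thm}\label{hodge}
The multiplicities of $\IC(X)$ satisfy
\[\sum_{B'\not\subset\Lambda_X}e(\Lambda_X,B')\,m_{B'}\ \ge\ -\kappa(E),\]
and the left side is positive whenever $\kappa(E)$ is odd.
\end{thm}

\begin{cor}\label{cones}
Let $X\ne\{0\}$ be an irreducible cone of dimension $d$ whose dual cone has
codimension $c$. Let $k$ be the least weight of a nonzero homogeneous
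section of $K'_X$.

{\rm(a)} If $c=1$, then $m_0\ge d+1-2k$.

{\rm(b)} If $CC(\IC(X))$ is irreducible, then $d-c$ is even and $2k\ge d+c$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{weight} to a section of weight $k$. For (a), the divisor
used in Corollary~\ref{conical} has $\kappa(E)=2k-d-1$. For (b), the theorem
shows that each irreducible factor of $\varphi\in\C(U)(t_1,\dots,t_c)$
occurs with an even nonnegative exponent. So the degree of $\varphi$ is even
and nonnegative.
\end{proof}

For $c=1$, the parity statement in (b) is the reducibility given by
\cite[Corollary 3]{Br}. For $c>1$ it extends Landman's parity theorem on the
dual defect of a smooth projective variety (see \cite{Kl}).

\begin{proof}[Proof of Theorem~\ref{hodge}]
Let $(M,F)$ be the filtered right $\cD_V$-module underlying the Hodge module
$\IC(X)$. Then $\operatorname{gr}^FM$ is a coherent sheaf on $T^*V$ with
cycle $CC(\IC(X))$. We use two results of Saito. First,
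$\operatorname{gr}^FM$ is Cohen--Macaulay, and a polarization gives an
isomorphism of ungraded sheaves
\begin{equation}\label{dual}
\operatorname{gr}^FM\cong
\mathcal Ext^n(\operatorname{gr}^FM,\pi^*K_V)
\end{equation}
\cite[5.1.13, 5.2.10]{Sa1}. (The antipodal map which enters into duality is
absorbed by the grading.) Second, the lowest nonzero step of $F$ is $K'_X$
\cite{Sa2}.

Over $S$, the sheaf $\operatorname{gr}^FM$ is the line bundle $\pi^*K_S$ on
$T^*_SV$, and \eqref{dual} is a constant multiple of \eqref{square}. Indeed,
in adapted coordinates $M$ is the simple module defined by $z''$ and
$\partial/\partial z'$, so its self-duality is unique up to a scalar. The
self-duality of its Koszul resolution induces \eqref{square}.

Let $A$ be the local ring of $T^*V$ at the generic point of $E$, write
$R=A/J$, and let $\cN$ be the stalk of $\operatorname{gr}^FM$ there.
Trivialize $K_V$ locally. The functor $D=\operatorname{Ext}^n_A(-,A)$ is an
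exact duality on one-dimensional Cohen--Macaulay $A$-modules, and it
preserves their cycles. On torsion-free $R$-modules it is
$\operatorname{Hom}_R(-,K_R)$, where the canonical module $K_R$ is a module
of rational top forms on $\Lambda_X$. It contains $K_{\wt R}$ with colength
$\delta$.

The localization $\cN_J$ is the one-dimensional space of rational sections
of $\pi^*K_S$. By a lattice we mean a nonzero finitely generated
$R$-submodule of such a one-dimensional space. For two lattices put
\[[G_1:G_2]=\length(G_1/G_1\cap G_2)-\length(G_2/G_1\cap G_2).\]
For a lattice $G\subset\cN_J$ put $G^*=\{g\in\cN_J\mid gG\subset K_R\}$,
using the product \eqref{square}. Duality gives
$[G_2^*:G_1^*]=[G_1:G_2]$.

Now let $G$ be the image of $\cN$ in $\cN_J$, and $\cN'$ the kernel.
Applying $D$ to $0\to\cN'\to\cN\to G\to0$ and using \eqref{dual}, we get
\[0\to G^*\to\cN\to D\cN'\to0,\]
where the composite $G^*\to\cN\to G$ is induced by the identity of $\cN_J$.
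So $G^*\subset G$, and $G/G^*$ is a quotient of $D\cN'$ which is killed by
$J$.

Let $g$ be a general linear combination of generators of $J$. Then
$\ord_{B'}g=e(\Lambda_X,B')$ for every $B'\not\subset\Lambda_X$. The module
$D\cN'$ is Cohen--Macaulay, and its cycle is that of $\cN$ with $\Lambda_X$
removed. Hence $g$ is not a zero divisor on it, and by
\cite[A.2.7, 1.2.3]{Fu},
\begin{equation}\label{upper}
0\le[G:G^*]\le\length(D\cN'/gD\cN')
=\sum_{B'\not\subset\Lambda_X}e(\Lambda_X,B')\,m_{B'}.
\end{equation}

A general linear combination $\omega$ of local generators of $K'_X$ has
$\ord_B(\omega^2)=\kappa_B$ for all $B\subset\Lambda_X$. The lattice
$W=R\omega$ lies in $G$, by Saito's second result. Moreover
\begin{align*}
[W:W^*]=[R\omega^2:K_R]
&=[R\omega^2:\wt R\omega^2]+[\wt R\omega^2:K_{\wt R}]+[K_{\wt R}:K_R]\\
&=-\delta-\textstyle\sum_B\kappa_B-\delta.
\end{align*}
Therefore $[G:G^*]=2[G:W]-\kappa(E)$, with $[G:W]\ge0$. Both assertions now
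follow from \eqref{upper}.
\end{proof}

\section{A converse}

Let $\cL$ be a nonzero local system on a stratum $S$, put $X=\overline S$,
and let $\mb P=\IC(X,\cL)$.

\begin{thm}\label{converse}
Suppose that, outside a closed subset $\Sigma\subset\Lambda_X$ of
codimension at least three, every local analytic component of $\Lambda_X$ is
smooth. If $\mu_B=1$ for every branch $B$ of $\Lambda_X$ along every
divisor, then the characteristic variety of $\mb P$ is $\Lambda_X$.
\end{thm}

Combined with Theorem~\ref{main}(b), this gives:

\begin{cor}\label{iff}
Suppose that $\Lambda_X$ is smooth in codimension two. Then the
characteristic variety of $\IC(X,\cL)$ is irreducible if and only if
$\mu_B=1$ for all branches $B$ of $\Lambda_X$. In particular, $CC(\IC(X))$
is irreducible if and only if all their indices are even.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{converse}]
Put $Z=X\setminus S$. We may take $\Sigma$ to be conic and to lie over $Z$.
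Embedding $V$ in $V\times\C^3$ multiplies $\Lambda_X$ by $\C^3$, and affects
neither the hypotheses nor the conclusion. So we may also assume that
$\Sigma$ contains the zero section over $Z$.

Let $\cE$ be the sheaf of microdifferential operators on $T^*V$. Over
$V\setminus Z$, the $\cE$-module corresponding to $\mb P$ is
$\mathcal C\otimes\pi^{-1}\cL$, where $\mathcal C$ is generated locally by
the delta function $\delta(z'')$ of $S$. We first extend this module to
$T^*V\setminus\Sigma$.

We recall some facts about simple holonomic $\cE$-modules on a smooth conic
Lagrangian $W$, away from the zero section (\cite{SKKO},
\cite[Chapter 8]{K}). Locally there is exactly one for each order in
$\C/\mathbb Z$, and its endomorphisms are the constants. A simple generator
$u$ has a principal symbol $\sigma(u)$, whose square is a nowhere vanishing
section of $K_W\otimes\pi^*K_V^{-1}$, defined up to a constant. Any other
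simple generator is $Pu$ with $P$ invertible; it determines the restriction
of $\sigma(P)$ to $W$, and $\sigma(Pu)=\sigma(P)\sigma(u)$. Finally,
$\sigma(\delta(z''))^2=dz'\wedge d\zeta''/dz$.

Let $W$ be a small ball in one of the local components of $\Lambda_X$ at a
point over $Z$ outside $\Sigma$. Then $W^\circ=W\setminus\pi^{-1}(Z)$ is
connected. Choose a simple module $\cE u$ on $W$ of the same order as
$\mathcal C$. On $W^\circ$ we have $\mathcal C=\cE u\otimes\mathcal H$,
where $\mathcal H=\mathcal Hom(\cE u,\mathcal C)$ is a local system of rank
one.

Take a rational top form $\omega$ on $S$ and a local volume form $dx$ on
$V$. The section $\delta_\omega=(\omega/dz')(dz/dx)\,\delta(z'')$ of
$\mathcal C$ does not depend on the adapted coordinates, and
$\sigma(\delta_\omega)^2=\omega^2/(dx)^2$. Away from the zeros and poles of
$\omega$, a nonzero section of $\mathcal H$ sends $u$ to $P\delta_\omega$,
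where $\sigma(P)^2$ is a constant multiple of $\sigma(u)^2(dx)^2/\omega^2$.
So $\mathcal H$ has the monodromy of the square root of this function.
Around a hypersurface in $W\setminus W^\circ$, with corresponding branch
$B$, that monodromy is $(-1)^{\kappa_B}$.

It follows that $\mathcal H\otimes\pi^{-1}\cL$ has monodromy $\mu_B=1$
around each such hypersurface. It is therefore constant, and our module
extends over $W$ as a sum of copies of $\cE u$. An extension of this form is
unique up to a unique isomorphism, because the homomorphisms between two of
them form a local system on $W$. Taking direct sums over the local
components and gluing, we get a regular holonomic $\cE$-module on
$T^*V\setminus\Sigma$ supported on $\Lambda_X$.

By \cite[Theorem 1.1]{KV}, a regular holonomic $\cE$-module supported on a
Lagrangian variety extends, with support on the same variety, across any
closed analytic subset of codimension at least three in it. We thus obtain
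one on all of $T^*V$. Its restriction to the zero section is a regular
holonomic $\cD_V$-module with characteristic variety $\Lambda_X$. The
corresponding perverse sheaf agrees with $\mb P$ outside $Z$. It has no
nonzero subobject or quotient supported on $Z$, since $\Lambda_X$ does not
lie over $Z$. Hence it is $\mb P$.
\end{proof}

For isolated singularities, this decides exactly when the conclusion of
\cite[Corollary 3]{Br} holds. The ``only if'' part below is classical
Lefschetz theory; compare \cite{DS}.

\begin{cor}\label{isolated}
Let $X\subset V$ be the cone over a smooth irreducible projective variety
$Y$ of positive dimension whose dual is a hypersurface. Let
$\Xi\subset\mathbb PV^*$ be the set of hyperplanes whose section with $Y$
has a singularity other than an ordinary double point. Then
$\cM_0(\IC(X))=0$ if and only if $d=\dim X$ is odd and $\Xi$ has codimension
at least three.
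\end{cor}

\begin{proof}
The triples $(y,x,\xi)$, with $y\in Y$, $x$ on the line $y$, and $\xi$
conormal to $X$ along that line, form a smooth variety. It maps properly
onto $\Lambda_X$, and isomorphically where $x\ne0$. The map is an immersion
at $(y,0,\xi)$ when $\xi$ cuts out an ordinary double point at $y$. So if
$\Xi$ has codimension at least three, the geometric hypothesis of
Theorem~\ref{converse} holds. The only divisor over the vertex has index
congruent to $d-1$ modulo $2$, and the ``if'' part follows.

If $d$ is even, then $m_0\ne0$ by Corollary~\ref{conical}. Suppose that
$\dim\Xi\ge n-3$. The projectivized conormal variety of $Y$ is irreducible
of dimension $n-2$ and birational to the dual variety, and the preimage of
$\Xi$ is a proper closed subset of it. So some point of $\Xi$ has a finite
fibre. The corresponding section has isolated singularities, one of which
has Milnor number at least two. The Dynkin diagram of that singularity is
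connected \cite{Ga}, so two of its vanishing cycles have nonzero
intersection number in a nearby smooth section $Y'$. Thus the surjection
$H_{d-2}(Y')\to H_{d-2}(Y)$ has a nonzero kernel.

The stalk of $\IC(X)$ at $0$ is the primitive cohomology of $Y$, and the
complex link is $Y\setminus Y'$. Comparing their Euler characteristics, and
using the Lefschetz theorems, gives $m_0=b_{d-2}(Y')-b_{d-2}(Y)>0$.
\end{proof}

\section{Examples}\label{examples}

Consider first the surface $X=\{x^2+y^3+z^6=0\}$. It contains arcs with
$z=t$, $x=ut^4$ and $y=-t^2+\cdots$, along which the conormal direction
tends to $(2u:3:0)$. So $\Lambda_X$ meets $\Lambda_0$ in codimension one.
The link of $X$ is a nontrivial circle bundle over an elliptic curve, so the
stalk of $\IC(X)$ at $0$ has Euler characteristic $-1$. The complex link is
the Milnor fibre of a cusp, whose Euler characteristic is also $-1$. Hence
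$m_0=0$, although $\dim X$ is even. Braden's theorem and its corollary
therefore fail without the conical hypothesis, even for an isolated
quasi-homogeneous hypersurface singularity.

Next let $X=\{xy=z^3\}$, the $G_2$ singularity of \cite{Br}. Write a
conormal vector as $(\alpha,\beta,s)=\lambda(y,x,-3z^2)$. Solving gives
\[z=\frac{s^2}{9\alpha\beta},\quad x=-\frac{s^3}{27\alpha^2\beta},\quad
y=-\frac{s^3}{27\alpha\beta^2},\quad \lambda z=-\frac{3\alpha\beta}{s}.\]
So $\Lambda_X$ is smooth at a general point of the divisor
$E=\{s=0\}\subset\Lambda_0$, and its order of contact with $\Lambda_0$ is
$2$. The sheaf $K'_X$ is generated by $\omega=dx\wedge dz/x$, and
$\omega^2=\pm\omega\wedge d\lambda$ is a nonzero constant multiple of
$s^{-2}d\alpha\wedge d\beta\wedge ds$. Thus $\kappa(E)=-2$. The corrected
monodromy is trivial, but Theorem~\ref{hodge} gives $m_0\geq1$. This is the
true value, since $X$ is a rational homology manifold whose general
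hyperplane section is a node.

The bound in Corollary~\ref{cones}(a) is attained in every dimension
$d\ge2$. Let $X=\{x_0^d=x_1\cdots x_d\}\subset\C^{d+1}$. Its dual is the
hypersurface $(\xi_0/d)^d=\prod_{i\ge1}(-\xi_i)$. It is a normal toric
variety, so its residue form lies in $K'_X$. That form has weight one, and
therefore $m_0\ge d-1$. For the reverse inequality, let $j$ be the inclusion
of the open orbit $O$. The multiplicity of $\Lambda_0$ for the perverse
sheaf $j_!\C[d]$ is $|\chi(O\cap\{\xi=1\})|$ for general $\xi$, which equals
$\deg X=d$ by \cite{Ko}. One composition factor of this sheaf is $\IC(X)$.
Another is supported at $0$, because $H^d(O)\ne0$. Hence $m_0=d-1$.

Finally, let $X$ be the cone over a smooth cubic fourfold in $\mathbb P^5$.
Here $d=5$ and $k=3$. The variety $\Lambda_X$ is smooth in codimension one,
and every index is zero. But $m_0=10$, the third Betti number of a cubic
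threefold. So smoothness in codimension one is not enough in
Corollary~\ref{iff}, even when Theorem~\ref{hodge} gives no obstruction.

\end{document}
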